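\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{{\tilde\gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bfseries A SHORT PROOF OF CUNNINGHAM'S FRACTAL WEYL BOUND\\
FOR HYPERBOLIC SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cunningham's upper bound for the number of resonances of a
convex co-compact hyperbolic surface in $[R,R+1]+i[-\nu,\infty)$, whose exponent is
\[
\min\Bigl(4(\nu-\beta_{BD}),\ 2\bigl(\nu-(\tfrac12-\delta)\bigr),\ \delta\Bigr).
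\]
Here $\delta$ is the dimension of the limit set and $\beta_{BD}$ is the Bourgain--Dyatlov
gap. We show that whenever the first entry is smaller than the second, the box contains
no resonances at all for large $R$. This fact and the bounds given by the other two
entries all follow from one inequality for one transfer operator. The proof uses the
Fourier decay of the Patterson--Sullivan measure, but no microlocal analysis and no
earlier fractal Weyl bound.
\end{abstract}

\section{INTRODUCTION}

\subsection{Main results}
Consider a convex co-compact hyperbolic surface $M=\Gamma\backslash\mathbb H$ whose limit
set $\Lambda$ has dimension $\delta\in(0,1)$; see \cite{Bor16} for background. Its
resonances are the poles of the meromorphically continued resolvent
$(-\Delta_M-\frac14-\lambda^2)^{-1}$. Counting with multiplicity, put
\[
\mathcal N(R,\nu):=\#\{\lambda\text{ resonance}:\ \Re\lambda\in[R,R+1],\ \Im\lambda\ge-\nu\}.
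\]
Bourgain and Dyatlov \cite{BD17} proved that oscillatory integrals against the
Patterson--Sullivan measure decay like $|\xi|^{-\beta_F/2}$ for some
$\beta_F=\beta_F(\delta)>0$ (Theorem~\ref{thm:fourier} below). They deduced an essential
spectral gap of any size less than
\[
\beta_{BD}:=\tfrac12-\delta+\tfrac{\beta_F}{8}.
\]
The purpose of this note is to give a simple proof of the following theorem of Cunningham.

\begin{thm}[{\cite[Theorem 1.1]{Cun26}}]\label{thm:main}
Given $\nu>0$ and $\varepsilon>0$, there is a constant $C$ such that for all large $R$,
\[
\mathcal N(R,\nu)\le CR^{m(\nu,\delta)+\varepsilon},\qquad
m(\nu,\delta):=\min\Bigl(4(\nu-\beta_{BD}),\ 2\bigl(\nu-(\tfrac12-\delta)\bigr),\ \delta\Bigr).
\]
\end{thm}

Our starting point is the identity
\begin{equation}\label{eq:cross}
4(\nu-\beta_{BD})-2\bigl(\nu-(\tfrac12-\delta)\bigr)=2(\nu-\beta_*),
\qquad \beta_*:=\tfrac12-\delta+\tfrac{\beta_F}{4}.
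\end{equation}
It shows that the first entry of the minimum matters only for $\nu<\beta_*$. In that range
there is nothing to count:

\begin{thm}\label{thm:gap}
If $\nu<\beta_*$, then $\mathcal N(R,\nu)=0$ for all large $R$.
\end{thm}

Both theorems come from a single inequality, Lemma~\ref{lm:key}, for an operator $A(s)$
which has the eigenvalue $1$ at each resonance. Schur's test turns the inequality into
$\|A(s)\|<1$, which proves Theorem~\ref{thm:gap}. Applied to basis vectors, the same
inequality gives the other two entries of $m(\nu,\delta)$ through Jensen's formula.

\subsection{Further context and overview}
The exponent $\delta$ is due to Guillop\'e--Lin--Zworski \cite{GLZ04}. Naud \cite{Nau14}
lowered it for $\nu<\frac{1-\delta}2$, and Dyatlov \cite{Dya19b} obtained
$2(\nu-(\frac12-\delta))$. The proof in \cite{Cun26} quotes these two exponents from
\cite{Dya19b}. For the remaining one, it estimates the fourth Schatten norm of the
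remainder in Dyatlov's approximate inverse, whose construction rests on Vasy's method and
on the pseudodifferential calculus of Dyatlov--Zahl \cite{DZ16}. That framework also gives
resolvent bounds, and \cite{Cun26} treats open baker's maps as well; we consider neither.

The closest work to ours is that of Soares \cite{Soa26}, who obtains the exponent
$(2+\frac{\beta_F}{\delta})(\nu-(\frac12-\delta))-\frac{\beta_F}{2}$ for
$\frac12-\delta\le\nu<\frac{1-\delta}{2}$. Together with \cite{GLZ04} this implies
Theorem~\ref{thm:main}, and for $\beta_*\le\nu<\frac{1-\delta}2$ it is stronger than what
we prove. The resulting gap, $\frac12-\delta+\frac{\delta\beta_F}{4\delta+2\beta_F}$, is
smaller than $\beta_*$. Soares estimates the Hilbert--Schmidt norm of a product of three
transfer operators at separately chosen scales, drawing on Bergman kernels, thermodynamic
formalism and a Remez-type inequality. In both \cite{Cun26} and \cite{Soa26} the
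cancellation has to be found inside a trace. By \eqref{eq:cross} we need it only in an
operator norm, and for this one operator at the scale $1/R$ is enough.

Several of our ingredients are borrowed. That Schur's test converts Fourier decay into the
fractal uncertainty exponent $\beta_*$ is explained, for the Fourier transform, in
\cite[\S5.1]{Dya19a}; see also \cite{HS24}. Uncertainty principles give gaps by
\cite{DZ16,DZw20}, so we do not claim the value $\beta_*$ as new. Our contribution is the
reduction \eqref{eq:cross} and the direct argument, which bypasses those results. Transfer
operators stopped at a given scale come from \cite{DZw20}, and the factorization in
Proposition~\ref{prop:det} is a version of one in \cite{Soa23}. Discs of radius $1/R$ were
used in \cite{GLZ04}, and the determinant $\det(I-A^2)$ in \cite{Dya19b}. We apply Fourier
decay to a difference of two logarithmic phases, as in \cite[\S4]{BD17} and \cite{Cun26}.
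The spacing bound \eqref{eq:farey} is the one familiar for Farey fractions from the large
sieve.

Section~\ref{sec:prelim} lists the results we quote, constructs $A(s)$ and proves the main
inequality. Section~\ref{sec:proofs} deduces the two theorems.

\section{PRELIMINARIES}\label{sec:prelim}

We may take $\Gamma\subset\mathrm{PSL}_2(\R)$ to be a Schottky group
\cite[Theorem~15.3]{Bor16}. Thus $\Gamma$ is free, and if $\mathcal A$ is the finite set of
its generators and their inverses, there are open discs $D_a\subset\mathbb C$,
$a\in\mathcal A$, centered on $\R$ and with disjoint closures, such that $a$ maps the
exterior of $D_{a^{-1}}$ in the Riemann sphere onto $D_a$. Let $D:=\bigcup_aD_a$, and let
$2\kappa$ be the least distance between two of the discs. The set $\Lambda\subset D\cap\R$
is compact and $\Gamma$-invariant, and it meets every $D_a$.

For a reduced word $\gamma=a_1\cdots a_n\ne e$, set $U_\gamma:=D\setminus D_{a_n^{-1}}$.
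Then $\gamma$ maps $U_\gamma\cup\{\infty\}$ into $D_{a_1}$, so
\[
q_\gamma:=\gamma(\infty)\in D_{a_1}\cap\R,\qquad
p_\gamma:=\gamma^{-1}(\infty)\in D_{a_n^{-1}}\cap\R.
\]
Let $(c_\gamma,d_\gamma)$ be the bottom row of a matrix for $\gamma$. Then $c_\gamma\ne0$
and $p_\gamma=-d_\gamma/c_\gamma$. With $\ell_\gamma:=c_\gamma^{-2}=\ell_{\gamma^{-1}}$, we have
\begin{equation}\label{eq:mobius}
\gamma(z)=q_\gamma-\frac{\ell_\gamma}{z-p_\gamma},\qquad
\gamma'(z)=\frac{\ell_\gamma}{(z-p_\gamma)^2},\qquad
2\kappa\le|z-p_\gamma|\le\operatorname{diam}D\qquad(z\in U_\gamma).
\end{equation}
On the space $\mathcal H$ of square integrable holomorphic functions on $D$, define
\[
W_\gamma u:=\mathbf 1_{U_\gamma}\,(\gamma')^s\,(u\circ\gamma),\qquad W_e:=I,\qquad
\mathcal L_s:=\sum_{a\in\mathcal A}W_a,
\]
using the branch of $\log\gamma'$ which is real on $U_\gamma\cap\R$. We quote two standard
facts.

\begin{enumerate}[label=(\roman*)]
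\item The operators $\mathcal L_s$ form an entire trace class family, and
$Z(s):=\det(I-\mathcal L_s)$ is the Selberg zeta function
\cite[Lemma~15.7, Theorem~15.10]{Bor16}. By its Euler product it has no zeros with
$\Re s>1$. If $\Re\lambda\neq0$, the multiplicity of $\lambda$ as a resonance is the order
of vanishing of $Z$ at $s=\frac12-i\lambda$ \cite{PP01}.

\item The Patterson--Sullivan probability measure $\mu$ on $\Lambda$ satisfies
$\mu(J)\le C|J|^\delta$ for every interval $J$, and $\mu(J)\ge C^{-1}|J|^\delta$ if
$|J|\le1$ and the center of $J$ lies in $\Lambda$ \cite[\S2.4]{BD17}.
\end{enumerate}

We also use the theorem which defines $\beta_F$, and hence $\beta_{BD}$.

\begin{thm}[{\cite[Theorem 2]{BD17}}]\label{thm:fourier}
There is $\beta_F>0$, depending only on $\delta$, with the following property. If
$\varphi$ is real-valued, $\|\varphi\|_{C^2(\R)}+\|g\|_{C^1(\R)}\le K$, and
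$|\varphi'|\ge K^{-1}$ on $\Lambda$, then
$\bigl|\int e^{i\xi\varphi}g\,d\mu\bigr|\le C_{M,K}|\xi|^{-\beta_F/2}$ for $|\xi|>1$.
\end{thm}

Write $\eta:=\beta_F/2$. Fourier dimension is at most Hausdorff dimension, so
$\beta_F\le\delta$ and in particular $\eta<\delta$. Fix compact intervals
$J_a\subset D_a$ and real cutoffs $\chi_a\in C_c^\infty(J_a^\circ)$ equal to $1$ near
$\Lambda\cap D_a$. If $\|\varphi\|_{C^2(J_a)}\le K$ and $|\varphi'|\ge K^{-1}$ on $J_a$,
then Theorem~\ref{thm:fourier}, with phase $\chi_a\varphi+x\sum_{b\ne a}\chi_b$ and
amplitude $\chi_ag/\|g\|_{C^1(J_a)}$, gives
\begin{equation}\label{eq:fourier}
\Bigl|\int_{J_a}e^{i\xi\varphi}g\,d\mu\Bigr|
\le C_{M,K}\|g\|_{C^1(J_a)}(1+|\xi|)^{-\eta},\qquad\xi\in\R.
\end{equation}

From now on $h>0$ is small, and constants do not depend on $h$. Call $a\gamma$ a
\emph{child} of $\gamma$ if $a\in\mathcal A$ and the word $a\gamma$ is reduced. This makes
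$\Gamma$ a tree with root $e$. Follow each branch from the root, and stop at the first
$\gamma\ne e$ with $\ell_\gamma\le\kappa h$. Let $S$ be the set of elements where we stop,
and $S_0$ the set of those passed earlier, including $e$. By \eqref{eq:mobius},
\begin{equation}\label{eq:contract}
|\gamma(z)-q_\gamma|\le h/2\qquad\text{if }\ell_\gamma\le\kappa h\text{ and }z\in U_\gamma.
\end{equation}

\begin{lm}\label{lm:spacing}
The sets $S_0$ and $S$ are finite, and $\ell_\gamma\ge C^{-1}h$ for $\gamma\in S$. The
intervals $[q_\gamma-h,q_\gamma+h]$, $\gamma\in S$, have $\mu$-measure at least
$C^{-1}h^\delta$ and cover no point more than $C$ times. Moreover,
\begin{equation}\label{eq:count}
\#S\le Ch^{-\delta},\qquad
\max_{\gamma\in S}\sum_{\tg\in S}\Bigl(1+\frac{|p_\gamma-p_\tg|}{h}\Bigr)^{-\eta}
\le Ch^{\eta-\delta}.
\end{equation}
\end{lm}

\begin{proof}
For every $\gamma\ne e$ and $z\in U_\gamma$ we have
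$c_\gamma^{-2}=|\gamma(z)-q_\gamma|\,|z-p_\gamma|\le(\operatorname{diam}D)^2$. So for
distinct $\gamma,\tg\ne e$,
\begin{equation}\label{eq:farey}
|p_\gamma-p_\tg|=\frac{|c_\tg d_\gamma-d_\tg c_\gamma|}{|c_\gamma c_\tg|}
=\frac{|c_{\tg\gamma^{-1}}|}{|c_\gamma c_\tg|}\ge C^{-1}\sqrt{\ell_\gamma\ell_\tg}.
\end{equation}
The same bound holds for the points $q_\gamma=p_{\gamma^{-1}}$. As $D$ is bounded, only
finitely many $\gamma$ have $\ell_\gamma>\kappa h$. Hence $S_0$ and $S$ are finite.

Since $\ell_\gamma=\lim_{z\to\infty}z^2\gamma'(z)$, the chain rule gives
$\ell_{a\gamma}=a'(q_\gamma)\ell_\gamma\ge C^{-1}\ell_\gamma$ for each child $a\gamma$ of
$\gamma\ne e$. Thus $\ell_\gamma\ge C^{-1}h$ on $S$, and by \eqref{eq:farey} each of the
families $(q_\gamma)_{\gamma\in S}$, $(p_\gamma)_{\gamma\in S}$ is $C^{-1}h$-separated.
Applying \eqref{eq:contract} to $\gamma$ and to $\gamma^{-1}$ with $z\in\Lambda$, we see
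that all these points lie within $h/2$ of $\Lambda$. So the intervals of radius $h$ about
either family have bounded overlap and, by (ii), measure at least $C^{-1}h^\delta$.

By the upper bound in (ii), an interval of radius $r\ge h$ therefore contains at most
$C(r/h)^\delta$ of the points $p_\tg$, $\tg\in S$. This bounds $\#S$, and it bounds the sum
in \eqref{eq:count} by $C\sum_{1\le2^j\le C/h}2^{j(\delta-\eta)}\le Ch^{\eta-\delta}$.
\end{proof}

Let $\mathcal K$ be the direct sum, indexed by $S$, of copies of the Hardy space $H^2$ of
the unit disc. The monomials $w^k$, $k\ge0$, in the summand $\gamma$ form an orthonormal
basis $e_{\gamma,k}$. Define $Q:\mathcal H\to\mathcal K$, $T_s:\mathcal K\to\mathcal H$ and
$A(s):\mathcal K\to\mathcal K$ by
\[
(Qu)_\gamma(w):=u(q_\gamma+hw),\qquad
T_sf(z):=\sum_{\gamma\in S:\ z\in U_\gamma}\gamma'(z)^s
f_\gamma\Bigl(\frac{\gamma(z)-q_\gamma}{h}\Bigr),\qquad A(s):=QT_s.
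\]
The operator $Q$ is bounded, since the discs $|z-q_\gamma|\le h$ lie in $D$ for small $h$.
For fixed $h$, \eqref{eq:contract} gives $\|T_se_{\gamma,k}\|=O(2^{-k})$ locally uniformly
in $s$. Hence $T_s$ and $A(s)$ are entire trace class families. Here is the main inequality.

\begin{lm}\label{lm:key}
Fix $L>0$. There is $C$ such that for small $h$, all $s=\sigma+it$ with $|s+i/h|\le L$, and
all $f\in\mathcal K$,
\[
\|A(s)f\|^2\le Ch^{2\sigma-\delta}\sum_{\gamma,\tg\in S}b_\gamma b_\tg
\Bigl(1+\frac{|p_\gamma-p_\tg|}{h}\Bigr)^{-\eta},
\qquad b_\gamma:=\sup_{|w|\le1/2}|f_\gamma(w)|.
\]
\end{lm}

\begin{proof}
Put $u:=T_sf$. If $x\in\Lambda$ and $|x-q_\gamma|\le h$, then Cauchy's formula on the
circle $|z-x|=4h$ gives
\[
\|(Qu)_\gamma\|^2\le\sup_{|z-x|\le2h}|u(z)|^2\le C\int_0^{2\pi}|u(x+4he^{i\theta})|^2\,d\theta.
\]
Average this over $x\in[q_\gamma-h,q_\gamma+h]$ with respect to $\mu$, and sum over
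$\gamma\in S$. By Lemma~\ref{lm:spacing},
\begin{equation}\label{eq:sample}
\|A(s)f\|^2\le Ch^{-\delta}\sup_{|\zeta|=4h}\ \sum_{a\in\mathcal A}\int_{J_a}|u(x+\zeta)|^2\,d\mu(x).
\end{equation}
Fix $\zeta$ and $a$. For $x\in J_a$, the formula for $\gamma'$ in \eqref{eq:mobius} gives
\begin{gather*}
u(x+\zeta)=\sum_{\gamma\in S:\ D_a\subset U_\gamma}|x-p_\gamma|^{-2it}g_\gamma(x),\\
g_\gamma(x):=\ell_\gamma^{it}\,\gamma'(x)^\sigma\Bigl(1+\frac{\zeta}{x-p_\gamma}\Bigr)^{-2s}
f_\gamma\Bigl(\frac{\gamma(x+\zeta)-q_\gamma}{h}\Bigr).
\end{gather*}
The function $g_\gamma$ is holomorphic on a fixed disc $D_a'$ with
$J_a\subset D_a'\Subset D_a$. It is bounded there by $Ch^\sigma b_\gamma$, because
$C^{-1}h\le|\gamma'|\le Ch$, $|\sigma|\le L$, $|s\zeta|\le C$, and \eqref{eq:contract}
holds. Cauchy's estimate then gives $\|g_\gamma\|_{C^1(J_a)}\le Ch^\sigma b_\gamma$.

Now expand the square in \eqref{eq:sample}. A pair $\gamma\ne\tg$ contributes
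$\int_{J_a}e^{i\xi\varphi}g_\gamma\overline{g_\tg}\,d\mu$, where
\[
\xi=-2t(p_\gamma-p_\tg),\qquad
\varphi(x)=\frac{\log|x-p_\gamma|-\log|x-p_\tg|}{p_\gamma-p_\tg},\qquad
\varphi'(x)=\frac1{(x-p_\gamma)(x-p_\tg)}.
\]
By \eqref{eq:mobius}, $\|\varphi\|_{C^2(J_a)}\le C$ and $|\varphi'|\ge C^{-1}$ on $J_a$,
uniformly in the pair. Since $2|t|\ge1/h$, \eqref{eq:fourier} bounds the contribution by
$Ch^{2\sigma}b_\gamma b_\tg(1+|p_\gamma-p_\tg|/h)^{-\eta}$. For $\gamma=\tg$ this bound is
immediate. Summing over pairs proves the lemma.
\end{proof}

\section{PROOFS OF THEOREMS 1.1 AND 1.2}\label{sec:proofs}

Set $h:=1/R$ and $\sigma_0:=\frac12-\nu$. By (i), $\mathcal N(R,\nu)$ is the number of
zeros of $Z$ in
\[
\Omega:=[\sigma_0,1]+i[-R-1,-R].
\]

\subsection{The determinant and the spectral gap}
We first replace $Z$ by the entire function
\[
F(s):=\det\bigl(I-A(s)^2\bigr)=\prod_j\bigl(1-\tau_j(s)^2\bigr),
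\]
where $\tau_j(s)$ are the eigenvalues of $A(s)$, repeated by algebraic multiplicity.

\begin{prop}\label{prop:det}
The function $F$ is the product of $Z$ and an entire function.
\end{prop}

\begin{proof}
By the chain rule, $W_\gamma W_a=W_{a\gamma}$ if $a\gamma$ is a child of $\gamma$, and
otherwise $W_\gamma W_a=0$. So $W_\gamma\mathcal L_s$ is the sum of the $W_\tg$ over the
children $\tg$ of $\gamma$. The children of elements of $S_0$ are exactly the elements of
$(S_0\setminus\{e\})\sqcup S$. Therefore
\[
\Bigl(\sum_{\gamma\in S_0}W_\gamma\Bigr)(I-\mathcal L_s)=I-\sum_{\gamma\in S}W_\gamma=I-T_sQ.
\]
Each $W_\gamma$ with $\gamma\ne e$ is a product of operators
$W_a=\mathcal L_s\mathbf 1_{D_a}$, so the first factor on the left is $I$ plus an entire
trace class family. Taking determinants, we find that $Z$ divides
$\det(I-T_sQ)=\det(I-A(s))$, which divides $F$.
\end{proof}

Next we draw two consequences from Lemma~\ref{lm:key}.

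\begin{prop}\label{prop:bounds}
Fix $L>0$ and $0<\alpha\le2$. For small $h$ and $s=\sigma+it$ with $|s+iR|\le L$,
\begin{align}
\|A(s)\|^2&\le Ch^{2\sigma-2\delta+\eta},\label{eq:norm}\\
\sum_j|\tau_j(s)|^\alpha&\le Ch^{-\delta+\alpha(\sigma-\delta/2)}.\label{eq:eig}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:norm}, insert $2b_\gamma b_\tg\le b_\gamma^2+b_\tg^2$ in Lemma~\ref{lm:key},
and use \eqref{eq:count} and $b_\gamma\le2\|f_\gamma\|$.

For $f=e_{\gamma,k}$ the sum in Lemma~\ref{lm:key} has one nonzero term, so
$\|A(s)e_{\gamma,k}\|\le C2^{-k}h^{\sigma-\delta/2}$. Weyl's inequality
\cite[Chapter~1]{Sim79}, followed by the spectral theorem and the concavity of
$x^{\alpha/2}$, gives
\[
\sum_j|\tau_j|^\alpha
\le\sum_{\gamma,k}\bigl\langle(A^*A)^{\alpha/2}e_{\gamma,k},e_{\gamma,k}\bigr\rangle
\le\sum_{\gamma,k}\|Ae_{\gamma,k}\|^\alpha,\qquad A=A(s).
\]
Since $\#S\le Ch^{-\delta}$, this proves \eqref{eq:eig}.
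\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $s\in\Omega$, \eqref{eq:norm} gives $\|A(s)\|^2\le Ch^{2(\beta_*-\nu)}$, which is less
than $1$ for large $R$. Then $F$ has no zeros in $\Omega$, and by
Proposition~\ref{prop:det} neither does $Z$.
\end{proof}

\subsection{The fractal Weyl bound}
A reader willing to quote \cite[Theorem~1]{Dya19b}, as is done in \cite{Cun26}, may stop
here: with \eqref{eq:cross} and Theorem~\ref{thm:gap}, that result gives
Theorem~\ref{thm:main}. We use \eqref{eq:eig} instead.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gap} we may assume $\nu\ge\beta_*$. Then \eqref{eq:cross} shows that
\[
m(\nu,\delta)=\min\bigl(2(\nu-(\tfrac12-\delta)),\ \delta\bigr)>0.
\]
Fix $\alpha\in(0,2]$, and take $\varepsilon_0>0$ so small that
$s_1:=\sigma_0+\varepsilon_0^{-1}-iR$ has real part at least $2$. Let $B'\subset B$ be the
closed discs about $s_1$ of radii $\varepsilon_0^{-1}+\varepsilon_0$ and
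$\varepsilon_0^{-1}+2\varepsilon_0$. Then $\Omega\subset B'$, and
$\Re s\ge\sigma_0-2\varepsilon_0$ on $B$. We apply \eqref{eq:eig} with an $L$ depending
only on $\nu$ and $\varepsilon_0$. Since $\log(1+x^2)\le C_\alpha x^\alpha$ for $x\ge0$,
\[
\log|F(s)|\le C\sum_j|\tau_j(s)|^\alpha
\le CR^{\delta+\alpha(\nu-\frac{1-\delta}{2})+4\varepsilon_0},\qquad s\in B.
\]
At the center, \eqref{eq:eig} with exponent $2$ gives
$\sum_j|\tau_j(s_1)|^2\le Ch^{4-2\delta}\le\frac12$ for large $R$. Hence
$|F(s_1)|\ge1-\sum_j|\tau_j(s_1)|^2\ge\frac12$. Jensen's formula on $B$ now bounds the
number of zeros of $F$ in $B'$, and Proposition~\ref{prop:det} yields
\[
\mathcal N(R,\nu)\le C\Bigl(1+R^{\delta+\alpha(\nu-\frac{1-\delta}{2})+4\varepsilon_0}\Bigr).
\]
For $\alpha=2$ the exponent is $2(\nu-(\frac12-\delta))+4\varepsilon_0$. For
$\alpha=\min(2,\varepsilon_0/\nu)$ it is at most $\delta+5\varepsilon_0$. Choosing
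$\varepsilon_0\le\varepsilon/5$ gives
$\mathcal N(R,\nu)\le CR^{m(\nu,\delta)+\varepsilon}$.
\end{proof}

\end{document}
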